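\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tV}{\widetilde{\mathcal{V}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\DTK}{DTK}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
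\makeatother
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exm}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\title{Derived Kirwan blow-ups and BPS invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derived blow-ups turn a $(-1)$-shifted symplectic Artin stack with a proper good moduli space into a Deligne--Mumford stack with a virtual cycle of dimension zero. For semistable sheaves on a Calabi--Yau threefold, the degree of this cycle is the generalized Donaldson--Thomas invariant of Kiem--Li--Savvas, who predicted that it is a universal combination of Joyce--Song invariants. We prove this for every polarization. For a generic polarization the Kiem--Li--Savvas invariant turns out to be exactly the BPS invariant. In particular it is an integer, and BPS invariants are degrees of virtual cycles.

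The main step is an extension of Behrend's theorem to Artin stacks: the degree is the Euler characteristic of the good moduli space, weighted by a canonical constructible function which is computed by vanishing cycles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Blow-ups in arbitrary derived centers were introduced in \cite{Hek}, and Ben-Bassat and Hekking extend them to general geometric contexts in \cite{BH}. As explained in \cite[\S 1]{BH}, a principal aim of the theory is the derived reduction of stabilizers, carried out in \cite{HRS}. Applied to a moduli stack of semistable sheaves on a Calabi--Yau threefold, it gives a proper Deligne--Mumford stack with a virtual cycle of dimension zero, first constructed by Kiem, Li and Savvas \cite{KLS}. The degree of this cycle is a deformation invariant, written $\DTK$.

This leaves the question of what $\DTK$ counts. The generalized Donaldson--Thomas invariants used in practice are those of Joyce and Song \cite{JS}, which come from Hall algebras and weighted Euler characteristics. In \cite[\S 1.1]{KLS} it is predicted that $\DTK$ is a universal combination of them. We prove this prediction, and find the combination explicitly for generic polarizations.

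\subsection*{Main results}
Let $M$ be a stack of DT type (Definition \ref{Def:DT}), with good moduli space $Y$. \'Etale locally on $Y$ it is the critical locus of a function $f$ on a smooth quotient stack $\V$. Write $\Phi_f$ for the vanishing cycle operator on constructible functions.

\begin{reptheorem}{Thm:Behrend}
There is a canonical constructible function $\kappa_M$ on $Y$ which in every chart $(\V,f)$ equals $\Phi_f\kappa_\V$. If $Y$ is proper, then
\[ \DTK(M)=\chi(Y,\kappa_M). \]
\end{reptheorem}

We call $\kappa_M$ the \emph{Kirwan function}. If $M$ is a scheme, it is Behrend's function and the theorem is that of \cite{Beh}. No projectivity is assumed.

Now let $X$ be a smooth projective Calabi--Yau threefold with $H^1(X,\OO_X)=0$, and fix a polarization. For a Chern character $\gamma$, let $\DTK(\gamma)$ and $\DT(\gamma)$ be the Kiem--Li--Savvas and Joyce--Song invariants of Gieseker semistable sheaves of class $\gamma$. Write $\langle-,-\rangle$ for the Euler form. In Lemma \ref{Lem:c} we define rational numbers $c(k;\epsilon)$, for $k\in\Z_{>0}^l$ and $\epsilon$ an antisymmetric integral $l\times l$ matrix, by a finite recursion which does not involve $X$.

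\begin{reptheorem}{Thm:Universal}
For every $X$, every polarization and every $\gamma$,
\[ \DTK(\gamma)=\sum_{l\geq1}\ \sum_{k_1\gamma_1+\dots+k_l\gamma_l=\gamma}\frac{c\bigl(k;(\langle\gamma_a,\gamma_b\rangle)_{a,b}\bigr)}{l!}\,\DT(\gamma_1)\cdots\DT(\gamma_l). \]
Here $k_a\geq 1$, and the $\gamma_a$ run over classes of semistable sheaves with the reduced Hilbert polynomial of $\gamma$.
\end{reptheorem}

The term with $l=1$ and $k_1=1$ has coefficient $1$, so each family of invariants determines the other. Call the polarization \emph{generic for $\gamma$} if the Euler form vanishes on the classes $\gamma_a$ in this sum. This is automatic for sheaves of dimension at most one. Let $\mu$ be the M\"obius function.

\begin{reptheorem}{Thm:BPS}
If the polarization is generic for $\gamma$, then
\[ \DTK(\gamma)=\sum_{k\mid\gamma}\frac{\mu(k)}{k^2}\DT(\gamma/k),\qquad \DT(\gamma)=\sum_{k\mid\gamma}\frac1{k^2}\DTK(\gamma/k). \]
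That is, $\DTK(\gamma)$ is the BPS invariant of \cite[\S 6.2]{JS}.
\end{reptheorem}

In the generic case, $\kappa_M$ is moreover the stalkwise Euler characteristic of the BPS sheaf (Corollary \ref{Cor:Sheaf}). Thus $\DTK$ is an integer, although it is a degree on an orbifold. This corollary also applies to Bridgeland semistable complexes, where it turns the deformation invariance of $\DTK$ proved in \cite{Sav} into deformation invariance of BPS invariants.

\subsection*{Synopsis}
Earlier work is discussed in \S\ref{Sec:History}. In \S\ref{Sec:CC} we prove two results on characteristic cycles, which are used in \S\ref{Sec:Kirwan} to construct the Kirwan function. The comparison with Joyce--Song invariants is in \S\ref{Sec:Comparison}, and \S\ref{Sec:Examples} contains examples.

\subsection*{The Kirwan function}
The obstruction theory of the stabilizer reduction $\tM$ is not symmetric, so Behrend's argument does not apply to it. What survives is a map from the $1$-forms on $Y$ to the obstruction sheaf of $\tM$. We pull the virtual normal cone back along this map and push the result forward to $Y$. The cycle so obtained is Lagrangian, and $\kappa_M$ is the function of which it is the characteristic cycle.

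\subsection*{Reduction to quivers}
We never follow the sequence of blow-ups in the comparison. Both sides of Theorem \ref{Thm:Universal} come from functions on $Y$ that commute with vanishing cycles, so it suffices to treat quivers without potential. By induction, the difference of the two functions is then constant on the deepest stratum and zero elsewhere. A quadratic potential removes all loops and $2$-cycles from the quiver and changes this constant only by a sign. In the generic case no arrows remain, and the Kirwan blow-up of a classifying stack is empty. This is why the answer is so simple.

\subsection*{Future work}
For non-generic polarizations we have a recursion for the coefficients, but no closed formula. For complexes we treat only generic stability conditions. We work in complex algebraic geometry throughout, and do not address the analytic contexts of \cite{BH} or the Vafa--Witten invariants of \cite{HRS}.

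\subsection*{Notation \& conventions}
We work over $\C$. Cycles, homology and constructible functions have rational coefficients, and intersection theory on Deligne--Mumford stacks is that of \cite{Vis}.
\begin{itemize}
\item $\chi(Y,\psi)$ is the Euler characteristic weighted by $\psi$, and $g_*\psi(y)=\chi(g^{-1}(y),\psi)$.
\item $\nu_Z$ is the Behrend function of a scheme $Z$. It is \'etale local, multiplicative for products, and equal to $(-1)^{\dim Z}$ if $Z$ is smooth.
\item A vector bundle is identified with its total space. For a map $\theta\colon K\to E$ of vector bundles and $Z\subset E$ closed, $\theta^!\colon A_*(Z)\to A_*(\theta^{-1}Z)$ is the refined Gysin map. It is functorial, and commutes with proper pushforward, flat pullback and other Gysin maps \cite[Ch.~6]{Ful}.
\item Good moduli spaces are separated. A morphism is \emph{strongly \'etale} if it is the base change of an \'etale map of good moduli spaces.
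\end{itemize}

\section{The development of generalized Donaldson--Thomas invariants}\label{Sec:History}
\subsection*{Virtual cycles}
Kirwan's partial desingularization \cite{Kir} was extended to stacks with good moduli spaces by Edidin--Rydh \cite{ER}. A variant which preserves Kuranishi models is the basis of \cite{KLS} for sheaves and of \cite{Sav} for complexes. Hekking, Rydh and Savvas show that this variant is the truncation of a sequence of derived blow-ups, whose tangent complex gives the same virtual cycle \cite[Thm.~8.15]{HRS}. None of these papers identifies its degree with a weighted Euler characteristic in the presence of strictly semistable objects, and we know of no later work which does.

\subsection*{Weighted Euler characteristics}
Starting from Behrend's theorem, generalized invariants were defined by Joyce--Song \cite{JS} and Kontsevich--Soibelman \cite{KoS}, who conjectured that the associated BPS invariants are integers. For symmetric quivers, Meinhardt--Reineke identify them with intersection cohomology \cite{MR}. The BPS sheaf was constructed for quivers with potential by Davison--Meinhardt \cite{DM1,DM2}, for one-dimensional sheaves by Toda \cite{Toda2}, and in much greater generality by Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP}. Integrality of BPS invariants is therefore known. What is new here is that the virtual cycle computes them.

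\subsection*{Origin of the methods}
The passage from cones to Lagrangian cycles follows \cite{Beh}. Limits of translated characteristic cycles, as in Lemma \ref{Lem:Limit}, go back to Ginzburg \cite{Gin}. Framed moduli spaces are used as in \cite{JS,MR,DM1}, and local models by Ext quivers appear in \cite{Toda1}. The device of reducing to a classifying stack by the vanishing cycles of a quadratic function is used in \cite{BDIKP} to prove cohomological integrality.

\section{Characteristic cycles}\label{Sec:CC}
\subsection*{Recollection on constructible functions}
Let $A$ be a smooth scheme of pure dimension $N$. A closed subset of $T^*A$ is \emph{isotropic} if it is conic and the canonical $1$-form vanishes on its smooth locus. Such a set has dimension at most $N$, and its closed conic subsets are isotropic.

The \emph{characteristic cycle} $\CC$ is the isomorphism from constructible functions on $A$ to $N$-cycles with isotropic support which sends the signed Euler obstruction $(-1)^{\dim Z}\mathrm{Eu}_Z$ to the conormal variety of $Z$. It commutes with \'etale pullback.

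For a regular function $f$ on a scheme $Y$, put
\[ \Phi_f\psi(y)=\psi(y)-\chi(\mathrm{MF}_{f,y},\psi), \]
where $\mathrm{MF}_{f,y}$ is the Milnor fiber of $f-f(y)$ at $y$. We use the following facts, for which see \cite[Ch.~VIII, IX]{KS}, \cite{Gin} and \cite[\S\S 1.2, 4]{Beh}.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Let $g\colon T\to A$ be proper, with $T$ a smooth Deligne--Mumford stack. Consider $dg\colon g^*T^*A\to T^*T$, and write $g$ also for the proper map $g^*T^*A\to T^*A$. If $\Sigma\subset T^*T$ is isotropic, so is $g(dg^{-1}\Sigma)$. If $T$ is a scheme, then $\CC(g_*\psi)=g_*dg^!\CC(\psi)$.
\item\label{C2} For a function $f$ on such a $T$, the normal cone of $\Crit f$ is isotropic in $T^*T$. If $T$ is a scheme, its cycle is $\CC(\nu_{\Crit f})$.
\item\label{C3} The operator $\Phi_f$ is linear, \'etale local, preserves integer-valued functions and commutes with proper pushforward. We have $\Phi_0=\mathrm{id}$, and $\Phi_f\nu_T=\nu_{\Crit f}$ for a smooth scheme $T$.
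\end{enumerate}
By Chow's lemma and resolution of singularities, the constructible functions on a separated algebraic space $Y$ of finite type are spanned by the $g_*\nu_T$, with $T$ a smooth quasi-projective variety and $g\colon T\to Y$ proper.

\subsection*{Deformation to the normal cone}
\begin{Lem}\label{Lem:Limit}
Let $g\colon T\to A$ be proper, with $T$ a smooth Deligne--Mumford stack of pure dimension $n$. Let $F$ be a vector bundle of rank $n$ on $T$, with a factorization
\[ dg\colon g^*\Omega_A\xrightarrow{\ \theta\ }F\xrightarrow{\ \iota\ }\Omega_T. \]
For a function $f$ on $A$, let $C_f\subset F$ be the normal cone of the zero locus of $\theta(df)$. Then $\Sigma_f=g(\theta^{-1}C_f)$ is isotropic, so that $\Lambda_f=g_*\theta^![C_f]\in A_N(\Sigma_f)$ is a cycle. If $\Lambda_0=\CC(\psi)$, then $\Lambda_f=\CC(\Phi_f\psi)$.
\end{Lem}

\begin{proof}
Let $\mathcal G\subset F\times\A^1$ be the closure of the family of graphs of $s^{-1}\theta(df)$, for $s\neq0$. Its fiber over $s=0$ is $C_f$ \cite[Rem.~5.1.1]{Ful}. The map $\iota$ sends $\mathcal G$ into the corresponding closure for the section $d(f\circ g)$ of $\Omega_T$. Hence $\iota$ sends $C_f$ into the normal cone of $\Crit(f\circ g)$. Since $dg=\iota\theta$, the set $\Sigma_f$ is isotropic by \ref{C1} and \ref{C2}.

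Consider the class $\beta=g_*\theta^![\mathcal G]$ of dimension $N+1$ on $g(\theta^{-1}\mathcal G)\subset T^*A\times\A^1$. The fiber of this set is the translate $\Sigma_0+s^{-1}df$ over $s\neq0$, and $\Sigma_f$ over $s=0$. All fibers have dimension at most $N$, so $\beta$ is a cycle with no component in a fiber. It is therefore the closure of its restriction to $\Gm$, which is the family of translates $\Lambda_0+s^{-1}df$. Restriction to $s=0$ commutes with $\theta^!$ and $g_*$, and so
\[ \Lambda_f=\lim_{s\to0}\,(\Lambda_0+s^{-1}df). \]

The right side is a linear function of the cycle $\Lambda_0$ alone. It remains to see that it takes $\CC(\psi)$ to $\CC(\Phi_f\psi)$ for $\psi$ in a spanning set. So let $T$ be a smooth variety and $F=\Omega_T$. Then $\Lambda_0=\CC(g_*\nu_T)$ and
\[ \Lambda_f=\CC(g_*\nu_{\Crit(f\circ g)})=\CC(\Phi_fg_*\nu_T) \]
by \ref{C1}--\ref{C3}.
\end{proof}

\subsection*{An index theorem}
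Let $Y$ be a separated algebraic space of finite type. A \emph{local embedding} of $Y$ is an \'etale map $Y'\to Y$ together with a closed immersion of $Y'$ into a smooth scheme $A$ of pure dimension $N$.

\begin{Def}
A \emph{cycle datum} on $Y$ consists of a proper map $g\colon T\to Y$ from a scheme, a vector bundle $E$ on $T$, a map $\theta\colon g^*\Omega_Y\to E$, and a conic cycle $Z$ on $E$ of dimension $\rk E$. If $Y$ is proper, its \emph{degree} is $\deg 0_E^![Z]$.

Given a local embedding, pull the datum back to $Y'$ and compose $\theta$ with $\Omega_A|_{Y'}\to\Omega_{Y'}$. Put
\[ \Sigma_A=g(\theta^{-1}|Z|)\subset T^*A,\qquad \Lambda_A=g_*\theta^![Z]\in A_N(\Sigma_A). \]
The datum is \emph{isotropic} if $\Sigma_A$ is isotropic for a family of local embeddings covering $Y$.
\end{Def}

\begin{Prop}\label{Prop:Index}
For an isotropic cycle datum there is a unique constructible function $\kappa$ on $Y$ such that $\CC(\kappa|_{Y'})=\Lambda_A$ for every local embedding. If $Y$ is proper, the degree of the datum is $\chi(Y,\kappa)$.
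\end{Prop}

\begin{proof}
The formation of $\Sigma_A$ and $\Lambda_A$ commutes with \'etale base change in $A$. If $A$ is embedded in a larger smooth scheme $A'$, both are replaced by their preimages under $T^*A'|_A\to T^*A$, because $\theta$ factors through this map. By \ref{C1}, this changes neither isotropy nor the associated function.

Now compare two embeddings $Y'\subset A_1$ and $Y'\subset A_2$ through $Y'\subset A_1\times A_2$. Near a given point, choose $\dim A_2$ equations of $Y'$ whose differentials form a basis of $\Omega_{A_2}$. They cut out a smooth subscheme which contains $Y'$ and is \'etale over $A_1$. The same works with the roles exchanged, so the two embeddings give the same function. This proves the first claim.

Let $Y$ be proper. For a smooth projective variety $T$ over $Y$, the datum given by $E=\Omega_T$, $\theta=dg$ and the zero section has function $g_*\nu_T$. Its degree is $\chi(Y,g_*\nu_T)$ by Gauss--Bonnet. Since these functions span, it suffices to show that a linear combination of isotropic data with total function $0$ has total degree $0$.

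Choose holomorphic functions $h_1,\dots,h_r$ on open subsets of $Y(\C)$, and continuous functions $\rho_k$ with compact support in the domain of $h_k$, such that the $\rho_k\,dh_k$ span every fiber of $\Omega_Y$. For $s\in S=\C^r$ put $\xi_s=\sum s_k\rho_k\,dh_k$. For each of our data,
\[ (z,s)\longmapsto z-\theta(\xi_s) \]
is a continuous section of the pullback of $E$ to $|Z|\times S$. Its zero set is closed in $T\times S$, hence proper over $Y\times S$. Cap $[Z]\times[S]$ with the localized Euler class of this section, push forward to $Y\times S$, and form the given linear combination. We obtain a Borel--Moore class
\[ \beta\in H^{\mathrm{BM}}_{2r}(\Sigma_S), \]
where $\Sigma_S\subset Y\times S$ is the union of the images of the zero sets. The pushforward of $\beta$ to $S$ is a multiple of $[S]$. Restricting to $s=0$ shows that the multiple is the total degree.

We claim that $\beta=0$. Near $y\in Y$ choose a local embedding with $\Omega_A|_y=\Omega_Y|_y$, and extend the $h_k$ to $A$. Then $\xi$ lifts to a continuous map of vector bundles $Y\times S\to T^*A|_Y$, which is surjective near $y$. Locally it is therefore a projection with fiber $\C^{r-N}$. Under this projection $\Sigma_S$ is the preimage of the union of the $\Sigma_A$. Likewise $\beta$ is the pullback of the class of the total cycle $\Lambda_A$, since refined Gysin maps are given by localized Euler classes \cite[\S 19.2]{Ful}. The total cycle is zero, so $\beta$ vanishes locally. Isotropy gives $\dim_{\mathbb R}\Sigma_S\leq 2r$, so the groups $H_{2r}^{\mathrm{BM}}$ of the open subsets of $\Sigma_S$ form a sheaf. Hence $\beta=0$.
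\end{proof}

\section{The Kirwan function}\label{Sec:Kirwan}
\subsection*{Recollection on stabilizer reduction}
\begin{Def}\label{Def:DT}
A \emph{stack of DT type} is an algebraic stack $M$ of finite type, with affine diagonal and a good moduli space $Y$, which is the truncation of a $(-1)$-shifted symplectic stack or the rigidification of such a truncation along scalar automorphisms. It carries a d-critical structure in the sense of \cite{Joy}.

A \emph{chart} consists of a reductive group $G$, a smooth affine $G$-scheme $V$ of pure dimension, an invariant function $f$, and a strongly \'etale map $[U/G]\to M$ from $U=\Crit f$, such that $f$ induces the d-critical structure. We write $\V=[V/G]$.
\end{Def}

Charts cover $M$ \cite[\S 3]{Sav}. A smooth stack with affine diagonal and a good moduli space is of DT type, with zero d-critical structure.

Kirwan's algorithm blows up the locus of maximal stabilizer dimension in $\V$, removes the unstable points, and repeats. Near a point of the center with stabilizer $H$ there is an \'etale slice $S$, and the center is the fixed locus $S^{H^0}$. The result is a smooth, possibly empty, Deligne--Mumford stack $\tV$ with a proper map
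\[ g\colon\tV\to V\git G. \]
Let $D\subset\tV$ be the reduced exceptional divisor.

The stabilizer reduction $\tM$ is a Deligne--Mumford stack, proper over $Y$. It has an obstruction sheaf $\Ob$ and a cone cycle $\mathfrak c$ in $\Ob$. For $Y$ proper, $\DTK(M)$ is the degree of $s^![\mathfrak c]$, where $s^!$ is the Gysin map of the zero section from \cite[\S 3]{CL}. We need the following features of the construction in \cite[\S\S 2, 5, 6]{KLS} and \cite[\S\S 4, 5]{Sav}.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} \'Etale locally, $\tV$ carries a vector bundle $F$, called $F^{\mathrm{red}}$ there, which is $\Omega_{\tV}$ away from $D$. It is defined by a rule which does not involve $f$. Start with $F_S=\Omega_S$. At each blow-up $\pi$, replace $F_S$ by
\[ \ker\bigl(\pi^*F_S\to\pi^*(F_S|_{S^{H^0}})^{\mathrm{mv}}\bigr), \]
where $\mathrm{mv}$ denotes the moving part for $H^0$. At the end, take the subsheaf of forms which vanish on the vector fields of the group action. Passing to further slices between the blow-ups does not affect this subsheaf.
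\item\label{K2} The form $d(f\circ g)$ is a section of $F$, and its zero locus as such is $\tU=\tM\times_M[U/G]$. On $\tU$, the sheaf $\Ob$ is the cokernel of the derivative $T_{\tV}|_{\tU}\to F|_{\tU}$ of this section. The preimage of $\mathfrak c$ in $F|_{\tU}$ is the cycle of the normal cone of $\tU$ in $\tV$.
\item\label{K3} Two charts are compared locally by unramified maps between the ambient stacks of charts. These lift to the Kirwan resolutions, and the gluing isomorphisms of $\Ob$ are induced by pullback of $1$-forms along the lifts.
\end{enumerate}

\subsection*{The obstruction bundle}
The recursion in \ref{K1} has a closed solution.

\begin{Lem}\label{Lem:F}
In codimension one on $\tV$,
\begin{equation}\label{Eq:F}
F=\operatorname{im}\bigl(dg\colon g^*\Omega_{V\git G}\to\Omega_{\tV}\bigr)+\Omega_{\tV}(\log D)(-2D).
\end{equation}
Consequently the local bundles $F$ glue to a subsheaf of $\Omega_{\tV}$, and $dg$ factors through a map $\theta\colon g^*\Omega_{V\git G}\to F$.
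\end{Lem}

\begin{proof}
We first show by induction that the exceptional divisors stay smooth, and that each center is transverse to every earlier exceptional divisor $D_i$. Let $x\in D_i$ be a point of the center, with stabilizer $H$. At the step which created $D_i$, the image of $x$ was a semistable point of a projectivized normal space. Its stabilizer therefore acts on the tautological line through a finite group. So $H^0$ acts trivially on the normal line of $D_i$ at $x$, and $S^{H^0}$ is transverse to $D_i$. The pullback of $D_i$ to the blow-up is then smooth, which completes the induction.

It follows that the generic point of a component of $D$ is created by one blow-up, lies over a locus which the earlier steps leave unchanged, and is not contained in a later center. So we may compute $F$ there from a single blow-up of a slice $S$ of $\V$, with $F_S=\Omega_S$.

Take the slice at a general point of the center, so that $H$ acts trivially on $S^{H^0}$. \'Etale locally, $S=S_0\times N$, where $H$ acts trivially on $S_0$ and linearly on $N$, with $N^{H^0}=0$. Let $z_i$ be coordinates on $S_0$ and $x_a$ linear coordinates on $N$. On the blow-up write $x_a=ty_a$ with $y_1=1$. The modified bundle is generated by the $dz_i$ and the forms
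\[ t\,dx_a=t^2\Bigl(y_a\frac{dt}t+dy_a\Bigr), \]
so it equals $\langle dz_i\rangle+t^2\Omega(\log t)$. It contains $dh$ for every invariant function $h$, because $dh|_{S_0}$ has no moving part. The $z_i$ are themselves invariant functions, and differentials of invariant functions vanish on the vector fields of the action. Taking the subsheaf of forms with this property gives \eqref{Eq:F}.

The last claims hold because a locally free sheaf on a smooth stack is determined in codimension one.
\end{proof}

Write $g$ also for the map $\tM\to Y$.

\begin{Lem}\label{Lem:theta}
The maps $\theta$ of the charts induce a global map $\theta\colon g^*\Omega_Y\to\Ob$ on $\tM$.
\end{Lem}

\begin{proof}
Let $h$ be an invariant function on $V$ which vanishes on $U$. Since $G$ is reductive, $h=\eta(f)$ for an invariant vector field $\eta$. On each slice, $\eta$ is represented by an $H$-invariant vector field. This is tangent to $S^{H^0}$, and so lifts to the blow-up. We obtain a vector field $\tilde\eta$ on $\tV$ which is tangent to $D$.

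Since $\eta$ preserves invariant functions, the Lie derivative $L_{\tilde\eta}$ preserves both summands in \eqref{Eq:F}. It therefore acts on $F$, and $\theta(dh)=L_{\tilde\eta}\,\theta(df)$. On the zero locus $\tU$ of $\theta(df)$, the right side is the derivative of this section in the direction $\tilde\eta$. By \ref{K2} it vanishes in $\Ob$.

Thus $\theta$ induces a map to $\Ob|_{\tU}$ from the pullback of $\Omega_{U\git G}$, which is the pullback of $\Omega_Y$. It sends the differential of a function on $U\git G$ to the differential of any invariant extension to $V$. A map of charts pulls back an invariant extension to an invariant extension, so these maps glue by \ref{K3}.
\end{proof}

\subsection*{Behrend's theorem for Artin stacks}
Embed $V\git G$ in an affine space $A$. Lemma \ref{Lem:Limit} applies to $\tV\to A$ and $F$. It gives a constructible function $\kappa_\V$ on $V\git G$ with
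\[ \CC(\kappa_\V)=g_*\theta^![0_F], \]
where $0_F$ is the zero section.

\begin{Thm}\label{Thm:Behrend}
For $M$ of DT type there is a unique constructible function $\kappa_M$ on $Y$ whose pullback to $U\git G$, extended by zero, is $\Phi_f\kappa_\V$ for every chart. If $Y$ is proper, then $\DTK(M)=\chi(Y,\kappa_M)$.
\end{Thm}

\begin{proof}
Write $\mathfrak c=\sum m_B[B]$ with $B\subset\Ob$ integral, and let $\underline B\subset\tM$ be the closure of the image of $B$. Choose a quasi-projective variety $T_B$ and a proper map $T_B\to\underline B$, generically finite of degree $e_B$. After blowing up $T_B$, we may assume that $E_B=\Ob|_{T_B}/\text{torsion}$ is locally free.

Let $Z_B\subset E_B$ be the closure of the preimage of $B$ over a small dense open subset of $T_B$. If a vector bundle on $T_B$ surjects onto $\Ob|_{T_B}$, it surjects onto $E_B$, and the preimage of $Z_B$ is the closure of the generic preimage of $B$. This closure is the proper representative by which $s^![B]$ is defined in \cite[\S 3]{CL}. Since $\mathfrak c$ has dimension zero, $Z_B$ has dimension $\rk E_B$.

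By Lemma \ref{Lem:theta} we now have cycle data
\[ \Bigl(T_B\to Y,\ E_B,\ \theta,\ \tfrac{m_B}{e_B}[Z_B]\Bigr), \]
and for proper $Y$ the sum of their degrees is $\DTK(M)$.

Fix a chart, embed $V\git G\subset A$, and extend $f$ to $A$. Then $U\git G\subset A$ is a local embedding of $Y$. Over it, $F$ surjects onto each $E_B$, compatibly with $\theta$. By \ref{K2}, the preimages in $F$ of the cycles $\frac{m_B}{e_B}[Z_B]$ map into the normal cone $C_f$, and their pushforwards add up to $[C_f]$. So each $\Sigma_A$ lies in $g(\theta^{-1}C_f)$, and the sum of the $\Lambda_A$ is $g_*\theta^![C_f]$.

By Lemma \ref{Lem:Limit}, the data are isotropic and this sum is $\CC(\Phi_f\kappa_\V)$. Both claims now follow from Proposition \ref{Prop:Index}, with $\kappa_M$ the sum of the functions of the data.
\end{proof}

For $M=\V$ and $f=0$ the two uses of $\kappa_\V$ agree. Since charts compose with strongly \'etale maps, $\kappa$ commutes with strongly \'etale pullback of d-critical stacks. If $M$ is a scheme, then $F=\Omega_V$ and $\kappa_M=\nu_M$ by \ref{C2}.

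\section{Comparison with Joyce--Song invariants}\label{Sec:Comparison}
\subsection*{Framed objects}
We treat two abelian categories $\mathcal A$ together. Each has an antisymmetric form on classes and an exact faithful functor $\Gamma$ to vector spaces.
\begin{enumerate}[label=(\alph*)]
\item $\mathcal A$ consists of $0$ and the Gieseker semistable sheaves on $X$ with a fixed reduced Hilbert polynomial. Classes are Chern characters, $\langle-,-\rangle$ is the Euler form, and $\Gamma(E)=H^0(E(n))$. For given $\gamma$ only the finitely many classes of subquotients of objects of class $\gamma$ occur below. We restrict to these and take $n\gg0$.
\item $\mathcal A$ consists of the finite-dimensional representations of a finite quiver $Q$, without relations. Classes are dimension vectors, and $\langle e_i,e_j\rangle=\#\{j\to i\}-\#\{i\to j\}$. We choose integers $w_i>0$ and put $\Gamma(E)=\bigoplus_i\Hom(\C^{w_i},E_i)$.
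\end{enumerate}
In both cases, simple objects satisfy
\begin{equation}\label{Eq:Euler}
\langle E,E'\rangle=\dim\Ext^1(E',E)-\dim\Ext^1(E,E').
\end{equation}

For a nonzero class $\gamma$, let $\fM_\gamma$ be the moduli stack and $Y_\gamma$ its good moduli space, whose points are the semisimple objects. Let $\kappa_\gamma$ be the Kirwan function of the rigidification of $\fM_\gamma$. In case (a), $\DTK(\gamma)=\chi(Y_\gamma,\kappa_\gamma)$ by Theorem \ref{Thm:Behrend}. In case (b) we add a superscript $Q$ when needed, and write $\fM_d=[R_d/\GL_d]$ with $\GL_d=\prod\GL(d_i)$.

Put $w(\gamma)=\dim\Gamma(E)$ for $E$ of class $\gamma$. A pair $(E,s)$ with $s\in\Gamma(E)$ is \emph{stable} if $s\notin\Gamma(E')$ for every proper subobject $E'$. Stable pairs form a scheme $P_\gamma$, which is an open substack of the vector bundle over $\fM_\gamma$ given by $\Gamma$. In case (b) it is smooth and projective over $Y_\gamma$ \cite{King}. Let $p_\gamma$ be the pushforward of $\nu_{P_\gamma}$ to $Y_\gamma$.

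The one property of the Joyce--Song invariants that we need is \cite[Thms.~5.27, 7.23]{JS}:
\begin{equation}\label{Eq:JS}
\chi(Y_\gamma,p_\gamma)=\sum_{l\geq 1}\ \sum_{\gamma_1+\dots+\gamma_l=\gamma}\frac1{l!}\prod_{a=1}^l(-1)^{n_a+1}n_a\DT(\gamma_a),
\end{equation}
where $n_a=w(\gamma_a)-\langle\gamma_1+\dots+\gamma_{a-1},\gamma_a\rangle$. In case (b), $\DT=\DT_Q$ is the invariant for zero potential and trivial stability. It does not depend on the $w_i$.

Define constructible functions $j_\gamma$ on $Y_\gamma$ recursively by
\begin{equation}\label{Eq:j}
p_\gamma=\sum_{l\geq 1}\ \sum_{\gamma_1+\dots+\gamma_l=\gamma}\frac1{l!}\Bigl(\prod_{a=1}^l(-1)^{n_a+1}n_a\Bigr)\,{\oplus}_*(j_{\gamma_1}\boxtimes\dots\boxtimes j_{\gamma_l}).
\end{equation}
This is possible because $w(\gamma)\neq0$. By \eqref{Eq:JS} and induction,
\begin{equation}\label{Eq:intj}
\chi(Y_\gamma,j_\gamma)=\DT(\gamma).
\end{equation}
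In case (b), scaling all arrows defines a $\Gm$-action on $Y_d$ whose only fixed point is the origin. It preserves $p_d$ and $j_d$. Hence
\begin{equation}\label{Eq:j0}
j^Q_d(0)=\DT_Q(d).
\end{equation}

\subsection*{The universal coefficients}
A \emph{type} of $\gamma$ is a sequence $\tau=((k_1,\gamma_1),\dots,(k_l,\gamma_l))$, with $k_a\geq1$ and $\gamma_a$ classes of nonzero objects, such that $\sum k_a\gamma_a=\gamma$. It defines a map
\[ \sigma_\tau\colon\prod_aY_{\gamma_a}\to Y_\gamma,\qquad (F_a)_a\mapsto\bigoplus_aF_a^{\oplus k_a}, \]
with finite fibers. In case (b), $\sigma_\tau$ is a $\Gm$-equivariant map of affine cones with $\sigma_\tau^{-1}(0)=\{0\}$, and so it is finite. Put
\[ j_\tau=\sigma_{\tau*}(\boxtimes_a\,j_{\gamma_a}),\qquad p_\tau=\sigma_{\tau*}(\boxtimes_a\,p_{\gamma_a}). \]

For an antisymmetric integral matrix $\epsilon$, let $Q_\epsilon$ be the quiver with $\max(\epsilon_{ji},0)$ arrows from $i$ to $j$. It is the unique quiver without loops and $2$-cycles for which $\langle e_i,e_j\rangle=\epsilon_{ij}$. Given numbers $c(k;\epsilon)$, we abbreviate $c(\tau)=c\bigl(k;(\langle\gamma_a,\gamma_b\rangle)_{a,b}\bigr)/l!$.

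\begin{Lem}\label{Lem:c}
There is a unique family of rational numbers $c(k;\epsilon)$, invariant under simultaneous permutation of the indices, such that for all $\epsilon$ and all $m$ with positive entries,
\begin{equation}\label{Eq:c}
\kappa^{Q_\epsilon}_m(0)=\sum_{\tau=((k_a,d_a))_a\ \text{type of }m}c(\tau)\prod_a\DT_{Q_\epsilon}(d_a).
\end{equation}
\end{Lem}

\begin{proof}
Write $|k|=\sum k_a$, and order the pairs $(k,\epsilon)$ lexicographically by $(|k|,-l)$. This order is well-founded, since $l\leq|k|$.

A type of $m$ has $|k|\leq|m|$, with equality only if every $d_a$ is a unit vector. In that case its length is at least the number of vertices, with equality only for the reorderings of $((m_i,e_i))_i$. Since $\DT_{Q_\epsilon}(e_i)=1$, these reorderings together contribute $c(m;\epsilon)$. All other terms involve earlier coefficients. So \eqref{Eq:c} is a recursion for $c(m;\epsilon)$, and it is symmetric in the vertices.
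\end{proof}

In both cases (a) and (b), put
\[ \delta_\gamma=\kappa_\gamma-\sum_{\tau\ \text{type of }\gamma}c(\tau)\,j_\tau. \]
Our goal is to show that $\delta_\gamma=0$. By \eqref{Eq:j0} and \eqref{Eq:c}, for every choice of the $w_i$,
\begin{equation}\label{Eq:base}
\delta^{Q_\epsilon}_m(0)=0.
\end{equation}
Solving \eqref{Eq:j} for $j$ in terms of $p$ gives
\begin{equation}\label{Eq:b}
\delta_\gamma=\kappa_\gamma-\sum_\tau b(\tau)\,p_\tau,
\end{equation}
where $b(\tau)$ depends only on the numbers $k_a$, $w(\gamma_a)$ and $\langle\gamma_a,\gamma_b\rangle$, in the same way for every $\mathcal A$.

\subsection*{Quiver charts}
Let $E=\bigoplus_iE_i^{\oplus m_i}$ be semisimple of class $\gamma$, with the $E_i$ simple and pairwise distinct. Its automorphism group is $G=\GL_m$.

\begin{Def}
A \emph{quiver chart} at $E$ consists of the following.
\begin{enumerate}
\item A quiver $Q$ with one vertex for each $E_i$, such that $\langle e_i,e_j\rangle=\langle E_i,E_j\rangle$. We frame it by $w_i=\dim\Gamma(E_i)$.
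\item A smooth affine $G$-scheme $V$ with a fixed point $v$, and an equivariant map $V\to R^Q_m$ which sends $v$ to $0$ and is strongly \'etale on quotient stacks.
\item An invariant function $f$ with $v\in U=\Crit f$, and a strongly \'etale map $[U/G]\to\fM_\gamma$ which sends $v$ to $E$, induces the identity on $G$, and rigidifies to a chart.
\end{enumerate}
\end{Def}

Quiver charts exist at every $E$, with $Q$ the quiver having $\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$. Indeed, (1) holds by \eqref{Eq:Euler}, and $R^Q_m=\Ext^1(E,E)$ is the tangent space of $\fM_\gamma$ at $E$.

In case (b), Luna's slice theorem gives such a chart with $f=0$. In case (a), take a strongly \'etale $[U/G]\to\fM_\gamma$ from \cite[Thm.~4.12]{AHR}. After shrinking, $U$ has an equivariant critical chart $V$ with $T_vV=T_vU$ \cite[Prop.~2.7, Rem.~2.47]{Joy}. Luna's fundamental lemma then gives the map $V\to T_vV$.

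\begin{Prop}\label{Prop:Transport}
For every quiver chart at $E$ we have $\delta_\gamma(E)=(\Phi_f\delta^Q_m)(v)$, where $\delta^Q_m$ is pulled back to $V\git G$.
\end{Prop}

\begin{proof}
The corresponding identity for $\kappa$ is Theorem \ref{Thm:Behrend}, so consider the other terms of \eqref{Eq:b}. A point of $\sigma_\tau^{-1}(E)$ is a tuple of objects $F_a=\bigoplus_iE_i^{\oplus d_a(i)}$ with $\sum k_ad_a=m$. Hence the pairs consisting of a type $\tau$ and a point of $\sigma_\tau^{-1}(E)$ correspond bijectively to the types $\tau'=((k_a,d_a))_a$ of $m$, and $b(\tau)=b(\tau')$. It therefore suffices to prove that
\begin{equation}\label{Eq:p}
\prod_ap_{\gamma_a}(F_a)=(\Phi_fp^Q_{\tau'})(v).
\end{equation}

Let $P'$ be the base change of $\prod_aP^Q_{d_a}\to Y^Q_m$ to $V\git G$. It is smooth, and proper over $V\git G$. By \ref{C3}, the right side of \eqref{Eq:p} is the integral of the Behrend function of $\Crit(f|_{P'})$ over the fiber at $v$. The left side is the integral of the Behrend function of $\prod_aP_{\gamma_a}$ over the fiber at $(F_a)_a$. We will identify the two schemes \'etale locally around these fibers.

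The decomposition $E=\bigoplus F_a\otimes\C^{k_a}$ gives a subgroup $H=\prod\GL(k_a)$ of $G$, with centralizer $L=\prod\GL_{d_a}$. We have $(R^Q_m)^H=\prod R^Q_{d_a}$, so $[V^H/L]$ is strongly \'etale over $\prod\fM^Q_{d_a}$. Since $H$ is reductive, $\Crit(f|_{V^H})=U^H$ as schemes.

Near $v$, the tautological family on $U^H$ decomposes under $H$ as $\bigoplus\mathcal F_a\otimes\C^{k_a}$. This defines a map
\begin{equation}\label{Eq:fixed}
[U^H/L]\to\prod_a\fM_{\gamma_a}.
\end{equation}
It is obtained from the representable \'etale map $[U/G]\to\fM_\gamma$ by applying $\Map(BH,-)$ and passing to open substacks. So it is \'etale, by the infinitesimal lifting criterion. It sends the closed point $v$ to the closed point $(F_a)_a$, and is an isomorphism on their stabilizers. By Luna's fundamental lemma it is strongly \'etale over a neighborhood of $v$ in $U^H\git L$, to which we restrict.

The $L$-equivariant bundle $\bigoplus\Gamma(\mathcal F_a)$ has fiber
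\[ N=\bigoplus_{a,i}\Hom(\C^{w_i},\C^{d_a(i)}) \]
at $v$. As $L$ is reductive, the bundle is isomorphic to $U^H\times N$ after shrinking again. So the base change of $\prod P_{\gamma_a}$ to $U^H\git L$ is an open substack of $[(U^H\times N)/L]$. We claim that it consists of the points $(u,s)$ with the following property:
\begin{itemize}
\item[$(*)$] every cocharacter $\lambda$ of $L$ for which $\lim_{t\to0}\lambda(t)(u,s)$ exists has only nonnegative weights on $N$.
\end{itemize}

Indeed, $\Z$-filtrations in $\mathcal A$ of the tuple of objects at $u$ are maps from $[\A^1/\Gm]$ to $\prod\fM_{\gamma_a}$ which send $1$ to this tuple. Such maps are constant on good moduli spaces. Since \eqref{Eq:fixed} is strongly \'etale, they lift uniquely to $[U^H/L]$, where they are given by cocharacters $\lambda$ for which $\lim\lambda(t)u$ exists. The limit of $s$ exists exactly when $s$ lies in $\Gamma$ of the filtration step of weight $\geq0$. As $\Gamma$ is exact and faithful, the weights on $N$ are the degrees in which the associated graded object is nonzero. So $(*)$ says that every tuple of subobjects containing $s$ is the whole tuple. This is stability.

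The same argument for $Q$ shows that $P'$ is the open substack of $[(V^H\times N)/L]$ defined by $(*)$. The function $f$ is pulled back from $V^H$, so $\Crit(f|_{P'})$ is the open substack of $[(U^H\times N)/L]$ defined by $(*)$. Finally, $v$ is the only point of $V^H\git L$ over $v\in V\git G$, because $\sigma_{\tau'}^{-1}(0)=\{0\}$. This proves \eqref{Eq:p}.
\end{proof}

\subsection*{The comparison}
\begin{Prop}\label{Prop:Quiver}
For every quiver $Q$, every framing and every $d$, we have $\delta^Q_d=0$.
\end{Prop}

\begin{proof}
We may assume that all $d_i$ are positive. We use induction on $|d|$, and for fixed $|d|$ descending induction on the number of vertices, which is at most $|d|$.

Let $Z\subset Y_d$ be the image of $R_d^{\GL_d}$. It is the affine space of representations in which every loop acts by a scalar and every other arrow by zero. Let $E=\bigoplus E_i^{\oplus m_i}$ be a point of $Y_d$, with Ext quiver $Q'$. Proposition \ref{Prop:Transport} with $f=0$ gives
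\[ \delta^Q_d(E)=\delta^{Q'}_m(0). \]
We have $|m|\leq|d|$, with equality only if all $E_i$ are one-dimensional. In that case $Q'$ has more vertices than $Q$, unless $E\in Z$. So $\delta^Q_d$ vanishes outside $Z$, by induction. For $E\in Z$, the quiver $Q'$, its framing and $m$ are those of $Q$ and $d$. Hence $\delta^Q_d=u\cdot1_Z$ for a constant $u$.

Put $\epsilon_{ij}=\langle e_i,e_j\rangle$. Then $Q$ is obtained from $Q_\epsilon$ by adding loops $x$ and pairs $(y,y^*)$ of opposite arrows. The function
\[ f=\sum_x\tr(x^2)+\sum_{(y,y^*)}\tr(yy^*) \]
on $V=R^Q_d$ has critical scheme $R^{Q_\epsilon}_d$. It lies in the square of the ideal of this subscheme, so it induces the zero d-critical structure. Thus $(Q,V,f)$ is a quiver chart at the origin of $\fM^{Q_\epsilon}_d$. By \eqref{Eq:base} and Proposition \ref{Prop:Transport},
\[ 0=\delta^{Q_\epsilon}_d(0)=u\cdot(\Phi_f1_Z)(0). \]
The restriction of $f$ to $Z$ is a nondegenerate quadratic form, so $(\Phi_f1_Z)(0)=(-1)^{\dim Z}$ by \ref{C3}. Therefore $u=0$.
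\end{proof}

\begin{Thm}\label{Thm:Universal}
For Gieseker semistable sheaves on $X$, with any polarization, $\kappa_\gamma=\sum_\tau c(\tau)j_\tau$ as functions on $Y_\gamma$. Consequently
\[ \DTK(\gamma)=\sum_{\tau=((k_a,\gamma_a))_a\ \text{type of }\gamma}c(\tau)\prod_a\DT(\gamma_a). \]
\end{Thm}

\begin{proof}
Every point of $Y_\gamma$ has a quiver chart, so $\delta_\gamma=0$ by Propositions \ref{Prop:Transport} and \ref{Prop:Quiver}. Integrate over $Y_\gamma$, using Theorem \ref{Thm:Behrend} and \eqref{Eq:intj}.
\end{proof}

\subsection*{BPS invariants}
\begin{Thm}\label{Thm:BPS}
We have $c(k;0)=\mu(k)/k^2$ for $l=1$, and $c(k;0)=0$ for $l\geq2$. Hence, if the polarization is generic for $\gamma$,
\[ \DTK(\gamma)=\sum_{k\mid\gamma}\frac{\mu(k)}{k^2}\DT(\gamma/k),\qquad \DT(\gamma)=\sum_{k\mid\gamma}\frac1{k^2}\DTK(\gamma/k). \]
\end{Thm}

\begin{proof}
The quiver $Q_0$ has no arrows. Its rigidified moduli stack is a point if $|m|=1$. Otherwise it is the classifying stack of a group of positive dimension, whose Kirwan resolution is empty. So $\kappa_m(0)$ is $1$ for $|m|=1$, and $0$ otherwise.

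The scheme $P_d$ is a product of Grassmannians. In formal variables $q_i$,
\begin{align*}
1+\sum_{d\neq0}\chi(Y_d,p_d)q^d&=\prod_i\bigl(1-(-1)^{w_i}q_i\bigr)^{w_i}\\
&=\exp\Bigl(\sum_{i}\sum_{r\geq1}(-1)^{rw_i+1}\,rw_i\,\frac{q_i^r}{r^2}\Bigr).
\end{align*}
By \eqref{Eq:JS}, $\DT_{Q_0}(re_i)=1/r^2$, and all other invariants vanish.

The equations \eqref{Eq:c} with $\epsilon=0$ involve only the $c(k;0)$ and determine them. The stated values solve these equations, because $\sum_{k\mid r}\mu(k)/r^2$ is $1$ for $r=1$ and $0$ for $r>1$. The first formula now follows from Theorem \ref{Thm:Universal}, and the second by M\"obius inversion.
\end{proof}

Let $Q$ be symmetric, meaning that $\langle-,-\rangle=0$. Let $\mathcal{IC}_d$ be the perverse intersection complex of $Y_d$ if $Q$ has a simple representation of dimension $d$, and $0$ otherwise. The theorem of Meinhardt--Reineke \cite[Thm.~1.1]{MR}, specialized to Euler characteristics as in \cite[\S 6.7]{DM1}, says that
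\begin{equation}\label{Eq:MR}
\sum_{k\mid d}\frac{\mu(k)}{k^2}\DT_Q(d/k)=\chi(Y_d,\mathcal{IC}_d).
\end{equation}

Say that a stack of DT type is \emph{of symmetric quiver type} if at every closed point, the stabilizer and its tangent representation are $\GL_m/\Gm$ and $R^Q_m$ for some symmetric quiver $Q$. As above, it is then covered by charts with $V$ strongly \'etale over $R^Q_m$. In such a chart, the BPS sheaf of \cite{DM2,Toda2,BDIKP} is the perverse sheaf $\phi_f\,\mathcal{IC}_m$ of vanishing cycles, up to a local system of rank one. Its stalkwise Euler characteristic does not depend on an orientation.

\begin{Cor}\label{Cor:Sheaf}
If $M$ is of symmetric quiver type, then $\kappa_M$ is the stalkwise Euler characteristic of the BPS sheaf. If moreover $Y$ is proper, then $\DTK(M)$ is the Euler characteristic of the BPS sheaf, and in particular an integer.
\end{Cor}

\begin{proof}
By Theorem \ref{Thm:Behrend}, it suffices to show that $\kappa^Q_d$ is the stalkwise Euler characteristic of $\mathcal{IC}_d$ for symmetric $Q$. Both functions are compatible with Luna slices, since simple representations are dense in $Y_d$ when they exist. Ext quivers of $Q$ are again symmetric, so it suffices to compare the values at the origin.

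By Proposition \ref{Prop:Quiver}, \eqref{Eq:j0} and Theorem \ref{Thm:BPS}, $\kappa^Q_d(0)$ is the left side of \eqref{Eq:MR}. By $\Gm$-invariance, the right side is the Euler characteristic of the stalk at the origin.
\end{proof}

\section{Examples}\label{Sec:Examples}
\subsection*{Generic stability conditions}
\begin{Exm}
For zero-dimensional sheaves of length $n\geq 1$, the BPS invariant is $-\chi(X)$ \cite[\S 6.3]{JS}. By Theorem \ref{Thm:BPS}, $\DTK=-\chi(X)$ for every $n$. For $n\geq2$ there are no stable sheaves, so the entire count is carried by the exceptional locus of the derived blow-ups.
\end{Exm}

\begin{Exm}
Let $M$ be one of the rigidified moduli stacks of Bridgeland semistable complexes considered in \cite{Sav}. Suppose that the Euler form vanishes on semistable objects of the given phase. The closed points of $M$ are polystable objects $E$, with tangent space $\Ext^1(E,E)$. So $M$ is of symmetric quiver type by \eqref{Eq:Euler}, and $\DTK(M)$ is the Euler characteristic of the BPS sheaf by Corollary \ref{Cor:Sheaf}.

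In any family to which the deformation invariance theorem of \cite[\S 6]{Sav} applies, this Euler characteristic is therefore the same on all fibers where the stability condition is generic in this sense. The argument uses neither stable pairs on $X$ nor wall-crossing.
\end{Exm}

\subsection*{Walls}
\begin{Exm}
Let $Q$ have $r$ arrows from $1$ to $2$, and let $d=(1,1)$. There are no simple representations of dimension $d$, so $\kappa_d=0$. The scheme $P_d$ is a $\mathbb P^{w_2+r-1}$-bundle over $\mathbb P^{w_1-1}$, and \eqref{Eq:JS} gives $\DT_Q(d)=(-1)^{r-1}r/2$. By \eqref{Eq:c}, $c(1,1;\epsilon)=(-1)^rr/2$ for $r=|\epsilon_{12}|$.

Suppose that $\gamma=\gamma_1+\gamma_2$, with $\gamma_1\neq\gamma_2$, is the only decomposition of $\gamma$ into classes of semistable sheaves with the same reduced Hilbert polynomial. Put $r=|\langle\gamma_1,\gamma_2\rangle|$. Then
\[ \DTK(\gamma)=\DT(\gamma)+(-1)^r\,\frac r2\,\DT(\gamma_1)\DT(\gamma_2). \]
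\end{Exm}

\begin{Exm}
Let $Q$ be the oriented triangle, with arrows $x,y,z$, and let $d=(1,1,1)$. Then $Y_d=\A^1$ with coordinate $u=xyz$, and $\tV=[\A^1/\mu_3]$ with $u=t^3$. By Lemma \ref{Lem:F}, $F$ is generated by $t\,dt$, and $\theta(du)=3t\cdot t\,dt$.

So $\CC(\kappa_d)$ is the zero section plus $\frac13$ times the cotangent fiber at the origin, and $\kappa_d(0)=-\frac23$. Without symmetry, the Kirwan function need not be integer-valued.
\end{Exm}

\end{document}
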